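\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dioph}{\mathrm{Dioph}}
\newcommand{\sD}{\mathscr D}
\newcommand{\hD}{\widehat{\mathscr D}}
\newcommand{\sG}{\mathscr G}
\newcommand{\mm}{\mathbf m}
\DeclareMathOperator{\Lip}{Lip}

\title{\bf A short proof of Arnold's ``global'' KAM Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the global KAM Theorem of Chierchia and Koudjinan, which conjugates a real--analytic, nearly--integrable Hamiltonian to an integrable one on a nowhere dense set by a Whitney smooth symplectic map. The inverse small divisors are treated as free complex variables. Kolmogorov's iteration for a single torus is holomorphic in these variables, so Whitney smoothness follows from the chain rule. Our smallness condition is weaker than the original one. Three of the original estimates are false as printed, by a power of the loss of analyticity; we prove them with the optimal power.
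\end{abstract}

\section{Introduction}

\begin{itemize}
\item[\bf a.]
The invariant tori of Kolmogorov \cite{Kol} and Arnold \cite{Arn} can be straightened all at once, by a symplectic map which is smooth in the sense of Whitney. This `global' form of the KAM Theorem goes back to Lazutkin \cite{Laz}, P\"oschel \cite{Po82}, and Chierchia and Gallavotti \cite{CG}. Chierchia and Koudjinan \cite[Theorem~1]{CK} gave a quantitative version, with an arbitrary action domain and the optimal relation $\varepsilon\sim\alpha^2$ between the perturbation and the Diophantine constant. The purpose of this paper is to prove that version in a simpler way.

\item[\bf b.]
For a single torus, short proofs are available; see, e.g., \cite{BGGS}, \cite{Fej}, \cite{AS}. Global proofs are longer, because they carry the dependence on the frequency through the iteration. In \cite{CK}, each step truncates a Fourier series, shrinks a complex neighbourhood of the Diophantine set and inverts a new frequency map. Smoothness is then recovered by comparing the speed of convergence with the size of these neighbourhoods. The same operations occur in P\"oschel's lecture \cite{Po01} (see also \cite{Bou}), the simplest treatment of the whole family of tori known to us, which does not construct the symplectic conjugacy.

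\item[\bf c.]
Our iteration contains none of these operations and estimates no derivative with respect to a parameter. No Whitney extension or approximation theorem is used. The proof has three parts.

(1) In Kolmogorov's step we replace the numbers $1/(i\omega\cdot k)$ by an {\sl arbitrary} sequence $m=(m_k)$, and write the step so that $\omega$ does not appear. The iteration converges for all $m$ in a ball of a complex Banach space $\mathfrak M$, and its limit is holomorphic in $m$.

(2) After a cut--off, the true inverse divisors define a $C^\infty$ map from $\R^d$ to $\mathfrak M$. Composing, we get a $C^\infty$ family of Lagrangian tori over an {\sl open} set. A torus is invariant whenever the cut--off is inactive.

(3) We label each torus by its action and shift the origin of its angles. A short computation with the Liouville form shows that this is the conjugacy.

\item[\bf d.] {\bf Remarks}

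(i) Theorem~\ref{main} has weaker hypotheses than \cite[Theorem~1]{CK}. It yields all the qualitative conclusions of that theorem, and its Lipschitz estimate, as stated. The other three estimates of \cite{CK} are obtained with an extra factor $(s-s_*)^{-\tau-1}$, where $s-s_*$ is the loss of analyticity. {\sl With any smaller power, and in particular as printed, they are false}; see Remark~\ref{compare} and Appendix~\ref{optimal}.

(ii) Both theorems assert the existence of certain constants. In \cite{CK} numerical expressions for them are also listed; we do not compute such expressions.

(iii) Several ingredients are borrowed. The step is Kolmogorov's, in the Lie form of \cite{BGGS}. Villanueva \cite{Vil} showed that this scheme can reach $\varepsilon\sim\alpha^2$; we get this by the usual rescaling of the actions (compare \cite{Po82}). In \cite{CF} the scheme is used for measure estimates. The sharp bound on the divisors is R\"ussmann's \cite{Rus}. Smooth cut--offs of the divisors are standard; see, e.g., \cite{EFK}. For the passage from a smooth family of tori to a symplectic normal form, and for the use of density points, compare \cite{Pop}.

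The work closest in spirit is that of Carminati, Marmi and Sauzin \cite{CMS}, extended by Helfter \cite{Hel}. For standard maps, they run a Newton scheme in spaces of functions of the frequency. What we have not found in the literature is the use of the divisors themselves as independent holomorphic variables.

\item[\bf e.]
The theorem is stated in \S~\ref{statement} and proved in \S~\ref{proof}. Appendix~\ref{optimal} contains two examples, which are not needed for the proof. Appendix~\ref{tools} states the textbook facts that we use.
\end{itemize}

\section{The global KAM Theorem}\label{statement}

\subsection{Notations}

\begin{itemize}
\item $|\cdot|$ is the sup--norm on $\C^d$, or the induced matrix norm; $|k|_1:=\sum|k_j|$ and $x\cdot y:=\sum x_jy_j$.

\item $\mathrm B_r(D)$ and $\mathbb B_r(D)$ are the open $r$--neighbourhoods of $D$ in $\R^d$ and in $\C^d$. We set $\T^d:=\R^d/2\pi\Z^d$ and $\T^d_s:=\{x\in\C^d:|\mathrm{Im}\,x|<s\}/2\pi\Z^d$.

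\item $\Dioph^\tau_\alpha:=\{\omega\in\R^d:\ |\omega\cdot k|\ge\alpha|k|_1^{-\tau}\ \text{for all } k\in\Z^d\setminus\{0\}\}$.

\item $f_k$ are the Fourier coefficients of $f$ in $x$, $\av f:=f_0$, and $D_\omega:=\omega\cdot\partial_x$.

\item $\varpi:=dy\wedge dx$ and $X_H:=(-H_x,H_y)$, so that $\varpi(X_H,\cdot)=-dH$. The derivative of a function $h$ along a vector field $X$ is written $Xh$.

\item $C^\infty_W$ means $C^\infty$ in the sense of Whitney. A $C^\infty_W$ map is symplectic if its Whitney Jacobian is a symplectic matrix at every point. We only need that, by Taylor's formula, a $C^\infty$ function on an open set restricts to a $C^\infty_W$ function on any subset, with the ordinary derivatives as Whitney derivatives.
\end{itemize}

\subsection{KAM Theorem}

A {\sl Kolmogorov torus} is a real--analytic invariant Lagrangian graph over $\T^d$ on which the flow is analytically conjugate to $x\mapsto x+\omega t$, with $\omega$ Diophantine. An invariant torus is {\sl Kolmogorov non--degenerate} if it is $\{y=0\}$ in symplectic coordinates in which $H=\mathrm{const}+\omega\cdot y+O(|y|^2)$ and $\det\av{H_{yy}(0,\cdot)}\ne0$.

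\begin{theorem}\label{main}
Let $d\ge2$, $\tau\ge d-1$, $0<s_*<s\le1$, $0<\rho<\mathsf r\le\mathsf R$, $\varepsilon,\alpha>0$ and $\emptyset\ne\mathcal D_0\subseteq\mathcal D\subseteq\R^d$. Let $H=K(y)+\varepsilon P(y,x)$, where $K$ and $P$ are real--analytic with bounded holomorphic extensions to $\mathbb B_{\mathsf R}(\mathcal D)\times\T^d_s$, and $\det K_{yy}\neq0$ there. With suprema taken over this domain, set
\[
\mathsf M:=\sup|K_{yy}|,\quad \mathsf L:=\sup|K_{yy}^{-1}|,\quad \mathsf P:=\sup|P|,\quad
\theta:=\mathsf{ML},\quad \epsilon:=\frac{\varepsilon\mathsf{MP}}{\alpha^2}.
\]
Set also $\sigma:=s-s_*$, $\nu:=\tau+1$ and
\[
\sD:=\mathrm B_{\mathsf r}(\mathcal D_0),\qquad \hD:=\mathrm B_{\mathsf r-\rho}(\mathcal D_0),\qquad
\sD^*:=\{y\in\hD:\ K_y(y)\in\Dioph^\tau_\alpha\}.
\]
For every $c_0\ge1$ there are $c_*,c>1$, depending only on $d,\tau,c_0$, with the following property. If
\begin{equation}\label{small}
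\alpha\le c_0\frac{\rho}{\mathsf L},\qquad\qquad \epsilon\le\frac{\sigma^{6\nu+3d+2}}{c_*\,\theta^2},
\end{equation}
then there are a bi--Lipschitz map $Y^*$ of $\sD^*$ onto a nowhere dense set $\sD_*\subseteq\mathrm B_{\mathsf r-\rho/2}(\mathcal D_0)$, a function $K_*\in C^\infty_W(\sD_*)$, and an injective symplectic $C^\infty_W$ map
\[
\phi_*=\id+(v_*,u_*):\ \sD_*\times\T^d\to\sD\times\T^d,
\]
real--analytic in $x\in\T^d_{s_*}$, such that, for every multi--index $\beta$,
\begin{equation}\label{conj}
\partial_{y_*}K_*\circ Y^*=K_y\ \text{ on }\sD^*,\qquad
\partial^\beta_{y_*}(H\circ\phi_*)=\partial^\beta_{y_*}K_*\ \text{ on }\sD_*\times\T^d.
\end{equation}
The sets $\phi_*(\{y_*\}\times\T^d)$ are Kolmogorov tori and are Kolmogorov non--degenerate. Moreover, with $\|\cdot\|_*$ the supremum over $\sD_*\times\T^d_{s_*}$,
\begin{gather}
\sup_{\sD^*}|Y^*-\id|\le c\,\theta\,\frac{\varepsilon\mathsf P}{\alpha},\qquad
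\Lip_{\sD^*}(Y^*-\id)\le c\,\theta\epsilon\le\frac1{4d},\label{estY}\\
\|v_*\|_*\le\frac{c\,\theta}{\sigma^{\nu}}\frac{\varepsilon\mathsf P}{\alpha},\qquad
\|u_*\|_*\le\frac{c\,\theta\epsilon}{\sigma^{2\nu-1}},\qquad
\|\partial_xu_*\|_*\le\frac{c\,\theta\epsilon}{\sigma^{2\nu}}\le\frac1{4(18d^3+70)\theta}.\label{estuv}
\end{gather}
\end{theorem}

From now on, $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $d,\tau,c_0$. `Small enough' means below a positive constant of the same kind. Note that $\sigma<1\le\theta$.

\begin{remark}\label{compare}
(i) In \cite{CK} (we refer to the arXiv version), $c_0$ is a particular constant depending on $d$ and $\tau$, and the condition on $\epsilon$ is the stronger one
\begin{equation}\label{CKsmall}
\epsilon\le\sigma^{7\nu+4d+2}/(c_*\theta^6).
\end{equation}
With $\ell:=8\sigma^{-1}\log\epsilon^{-1}$, the estimates stated there are
\begin{gather}
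\sup|Y^*-\id|\le c_1\sigma^\nu\theta^2\varepsilon\mathsf P/\alpha,\tag{E1}\\
\Lip(Y^*-\id)\le c_2\theta^3\sigma^{-1}\epsilon(\log\epsilon^{-1})^\nu\le1/(4d),\tag{E2}\\
\max\big\{\|u_*\|_*,\ 2d\sqrt2\,\mathsf M\ell^\nu\alpha^{-1}\|v_*\|_*\big\}\le c_3\ell^\nu\theta^2\epsilon,\tag{E3}\\
\|\partial_xu_*\|_*\le c_4\ell^\nu\theta^2\epsilon\le1/(4(18d^3+70)\theta).\tag{E4}
\end{gather}
Since $\ell\ge\sigma^{-1}$, Theorem~\ref{main} gives (E2), and it gives (E1), (E3), (E4) with $c_1,c_3,c_4$ multiplied by $\sigma^{-\nu}$. The last inequalities in (E2) and (E4), with this factor included, follow from \eqref{CKsmall} and $\epsilon(\log\epsilon^{-1})^\nu\lesssim\sqrt\epsilon$ when $c_*$ is large. In particular, all four estimates hold as printed if $c_1,c_3,c_4$ may depend on $s-s_*$.

(ii) The factor $\sigma^{-\nu}$ cannot be avoided (Appendix~\ref{optimal}). In \cite[Appendix~A]{CK}, negative powers of $\sigma$ are dropped in the last line of the estimate of $\phi_*-\id$.
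\end{remark}

\section{Proof of Theorem~\ref{main}}\label{proof}

For $0<w\le1$ let $\Delta_w:=\{p\in\C^d:|p|<1+w\}\times\T^d_w$, and let $\|\cdot\|_w$ be the sup--norm on $\Delta_w$. Put $\delta_n:=2^{-n}\sigma/24$. For a complex sequence $m=(m_k)_{k\in\Z^d\setminus\{0\}}$ define
\[
\Gamma f:=\sum_{k\ne0}m_kf_ke^{ik\cdot x},\qquad
|m|_\delta:=\Big(\sum_{k\ne0}|m_k|^2e^{-2\delta|k|_1}\Big)^{1/2},\qquad
\|m\|:=\sup_{n\ge0}2^{-n^2}|m|_{\delta_n}.
\]
Let $\mathfrak M$ be the Banach space of sequences with $\|m\|<\infty$. The weight $2^{n^2}$ grows slowly enough for a quadratic iteration to converge, and fast enough for $\mathfrak M$ to contain every sequence of polynomial growth. By \eqref{parseval} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Gamma}
\|\Gamma f\|_{w-\delta}\le2^{d/2}|m|_\delta\|f\|_w .
\end{equation}

\subsection{General step of the scheme}

Given a holomorphic function $h(p,x)$, write
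\[
f:=h(0,\cdot),\qquad g:=h_p(0,\cdot),\qquad Q:=h_{pp}(0,\cdot),\qquad Jh:=f+g\cdot p .
\]
We want to remove $Jh$. If $\av Q$ is invertible, define
\[
\lambda:=-\av Q^{-1}\av{g-Q\,\partial_x\Gamma f},\qquad \zeta:=\lambda-\partial_x\Gamma f,\qquad b:=\Gamma(g+Q\zeta).
\]
Thus $\av\zeta=\lambda$ and $\av{g+Q\zeta}=0$. The vector field
\[
X:=(\zeta-b_x^Tp,\ b)
\]
has the local Hamiltonian $\Gamma f-\lambda\cdot x+b\cdot p$, so its flow $\Phi^t$ is symplectic. Set
\begin{equation}\label{hplus}
F:=Xh-Jh-Q\zeta\cdot p,\qquad\qquad h_+:=h+\int_0^1F\circ\Phi^t\,dt .
\end{equation}
No frequency enters these definitions.

\begin{lemma}[KAM step]\label{step}
Let $0<6\delta<w\le1$ and $\Lambda\ge\max\{1,|m|_\delta\}$. Assume that
\begin{equation}\label{hyp}
\|h\|_w\le d,\qquad |\av Q^{-1}|\le16c_0\theta,\qquad \|Jh\|_w\le E,
\end{equation}
and that $\kappa:=\theta\Lambda^2\delta^{-3}E$ is small enough. Then $\Phi^t(\Delta_{w-6\delta})\subseteq\Delta_{w-5\delta}$ for $0\le t\le1$, and
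\begin{gather}
\Lambda\|\zeta\|_{w-4\delta}+\|b\|_{w-4\delta}\lesssim\delta^2\kappa,\qquad
\|b_x\|_{w-4\delta}+\|X\|_{w-4\delta}\lesssim\delta\kappa,\label{estX}\\
\|h_+-h\|_{w-6\delta}\lesssim\kappa,\qquad \|Jh_+\|_{w-6\delta}\lesssim\kappa^2.\label{esth}
\end{gather}
If there is $\omega\in\R^d$ such that $m_k=1/(i\omega\cdot k)$ for all $k\neq0$, then
\begin{equation}\label{true}
(\omega\cdot p+h)\circ\Phi^1=\omega\cdot p+h_++\mathrm{const}.
\end{equation}
\end{lemma}

\begin{proof}
Cauchy's estimates in $p$ give $\|f\|_w,\|g\|_w\lesssim E$ and $\|Q\|_w\lesssim1$, and show that $J$ has norm at most $2$. Using \eqref{Gamma} and Cauchy's estimates in turn, we get
\[
\|\zeta\|_{w-2\delta}\lesssim\theta\Lambda\delta^{-1}E=\delta^2\kappa/\Lambda,\qquad
\|b\|_{w-3\delta}\lesssim\delta^2\kappa,\qquad \|b_x\|_{w-4\delta}\lesssim\delta\kappa .
\]
This proves \eqref{estX}. For small $\kappa$ we have $\|X\|_{w-4\delta}<\delta$, which gives the claim on $\Phi^t$.

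It follows that $\|F\|_{w-4\delta}\lesssim\kappa$ and $\|XF\|_{w-5\delta}\lesssim\kappa^2$. The first bound gives the estimate on $h_+-h$. Since $h-Jh=\frac12Qp\cdot p+O(|p|^3)$, we have $JX(h-Jh)=Q\zeta\cdot p$. Also, $X(Jh)$ is affine in $p$. Hence $J(h+F)=X(Jh)$, and Taylor's formula in \eqref{hplus} gives
\[
Jh_+=X(Jh)+J\int_0^1(1-t)\,(XF)\circ\Phi^t\,dt .
\]
Thus $\|Jh_+\|_{w-6\delta}\lesssim\kappa E+\kappa^2\lesssim\kappa^2$.

Finally, let $m_k=1/(i\omega\cdot k)$. Then $D_\omega\Gamma f=f-\av f$ and $D_\omega b=g+Q\zeta$, so
\[
X(\omega\cdot p+h)=\omega\cdot\lambda-D_\omega\Gamma f-D_\omega b\cdot p+Xh=F+\omega\cdot\lambda+\av f .
\]
Integrating along the flow gives \eqref{true}.
\end{proof}

\subsection{Iteration and convergence}

Set $\bar s:=s_*+\sigma/2$ and $\mu:=\alpha/(8c_0\mathsf M)$. By \eqref{small}, $\mu\le\rho/(8\theta)$. For $\xi\in\mathbb B_{2\mu}(\hD)$ we can therefore define, on $\Delta_s$,
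\[
h_0(p,x):=\frac{H(\xi+\mu p,x)-K(\xi)}{\mu\alpha}-\omega(\xi)\cdot p,\qquad\text{where }\ \omega(\xi):=\frac{K_y(\xi)}\alpha .
\]
Let $\bar h$ be the same function with $\varepsilon=0$. It does not depend on $x$, and
\begin{equation}\label{start}
J\bar h=0,\qquad \|\bar h\|_s\le d/4,\qquad |\bar h_{pp}(0)^{-1}|\le8c_0\theta,\qquad \|h_0-\bar h\|_s\le8c_0\epsilon .
\end{equation}

\begin{proposition}\label{iter}
Let $\Lambda\ge1$ and $A:=\theta\Lambda^2\sigma^{-3}$, and assume that $A^2\epsilon$ is small enough. To each
\[
(\xi,m)\in\mathcal O_\Lambda:=\mathbb B_{2\mu}(\hD)\times\{m\in\mathfrak M:\|m\|<\Lambda\}
\]
one can assign maps $v,u:\T^d_{\bar s}\to\C^d$ and a vector $I\in\C^d$, independent of $\Lambda$, such that:
\begin{itemize}
\item[\rm(a)] $v,u,I$ are holomorphic in $(\xi,m,x)$. They are real if $\xi,x$ are real and $m_{-k}=\overline{m_k}$.
\item[\rm(b)] There is a holomorphic function $I_0$ of $\xi$ alone, with $|I_0|\lesssim\theta\epsilon$, such that
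\[
\|v\|_{\bar s}\lesssim\theta\Lambda\sigma^{-1}\epsilon,\qquad
\|u\|_{\bar s}\lesssim\theta\Lambda^2\sigma^{-1}\epsilon,\qquad
|I-I_0|\lesssim\theta^3\Lambda^5\sigma^{-7}\epsilon^2 .
\]
\item[\rm(c)] The one--form $(v-I)\cdot d(x+u)$ on $\T^d$ is exact.
\item[\rm(d)] If $\xi$ is real and $m_k=1/(i\omega(\xi)\cdot k)$ for all $k\ne0$, then $x\mapsto(\xi+\mu v(x),x+u(x))$ is an embedding which carries the linear flow of frequency $K_y(\xi)$ to the flow of $H$. Its image is a Lagrangian graph and is Kolmogorov non--degenerate.
\end{itemize}
\end{proposition}

\begin{proof}
Let $s_0:=s$ and $s_{n+1}:=s_n-6\delta_n$, so that $s_n\downarrow\bar s$. We define $h_{n+1}:=(h_n)_+$, applying Lemma~\ref{step} with $w,\delta,\Lambda,E$ replaced by
\[
s_n,\qquad \delta_n,\qquad 2^{n^2}\Lambda,\qquad E_n:=2^{-5n^2}\,16c_0\epsilon .
\]
The objects of the $n$--th step carry the index $n$. We have $\kappa_n=24^3\,2^{-3n(n-1)}AE_0$. Since $5(n+1)^2-6n(n-1)$ is bounded above,
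\[
\sum_n\kappa_n\lesssim A\epsilon\le A^2\epsilon/\theta,\qquad\qquad \kappa_n^2\lesssim A^2\epsilon\,E_{n+1}.
\]
For $n=0$, \eqref{hyp} follows from \eqref{start}. If $n\ge1$ and the previous steps have been performed, then \eqref{esth} gives
\begin{equation}\label{gain}
\|h_n-\bar h\|_{s_n}\lesssim A^2\epsilon/\theta,\qquad\qquad \|Jh_n\|_{s_n}\lesssim A^2\epsilon\,E_n,
\end{equation}
with constants independent of $n$. As $A^2\epsilon$ is small, \eqref{start} and a Neumann series give \eqref{hyp} for $h_n$. So the iteration continues indefinitely, and $h_n\to h_\infty$ uniformly on $\Delta_{\bar s}$, with $Jh_\infty=0$ and $\av{Q_\infty}$ invertible.

The maps $\Psi_n:=\Phi^1_0\circ\dots\circ\Phi^1_{n-1}:\Delta_{s_n}\to\Delta_{s-5\delta_0}$ satisfy
\[
\|\Psi_n-\id\|_{s_n}\lesssim\sum_j\delta_j\kappa_j\lesssim\sigma A\epsilon .
\]
Hence $\|\nabla\Psi_n\|_{s_n-\delta_n}\lesssim1/\delta_n$, and \eqref{estX} gives $\|\Psi_{n+1}-\Psi_n\|_{s_{n+1}}\lesssim\kappa_n$. Thus $\Psi_n$ converges uniformly on $\Delta_{\bar s}$ to a symplectic map $\Psi$. Since $\|\nabla(\Psi-\id)\|_{s_*}\lesssim A\epsilon$ is small, $\Psi$ is an embedding of $\Delta_{s_*}$. Define
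\[
(v(x),\,x+u(x)):=\Psi(0,x),\qquad\qquad I:=\sum_{n\ge0}\lambda_n .
\]
The number $\Lambda$ enters the estimates only, not the construction.

(a) Let $(\xi,m)$ vary in a finite--dimensional affine slice of $\mathcal O_\Lambda$. Every operation in the step preserves joint holomorphy in the parameters and the variables, and the convergence is uniform. So $v,u,I$ are bounded and holomorphic on complex lines, and Theorem~\ref{banach} applies. If $m_{-k}=\overline{m_k}$, every operation also preserves reality.

(b) The point $\Psi_n(0,x)$ is reached from $(0,x)$ by following $X_{n-1},\dots,X_0$, each for unit time. Along $X_j$, by \eqref{estX},
\[
|\dot x|\lesssim\sigma^2\kappa_j,\qquad\qquad |\dot p|\lesssim\sigma^2\kappa_j/\Lambda+\kappa_j|p| .
\]
Summation and Gronwall's inequality give the bounds on $u$ and $v$.

Let $f,g,Q$ be those of $h_0$, and put $I_0:=-\av Q^{-1}\av g$, so that $|I_0|\lesssim\theta\epsilon$. By \eqref{start}, $\|Q-\av Q\|_s\lesssim\epsilon$. Therefore
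\[
|\lambda_0-I_0|=\big|\av Q^{-1}\av{(Q-\av Q)\,\partial_x\Gamma f}\big|\lesssim\theta\Lambda\sigma^{-1}\epsilon^2 .
\]
For $n\ge1$, \eqref{gain} allows us to use \eqref{estX} with $E$ of order $A^2\epsilon E_n$. This gives
\[
\sum_{n\ge1}|\lambda_n|\lesssim A^2\epsilon\cdot\sigma^2A\epsilon/\Lambda=\theta^3\Lambda^5\sigma^{-7}\epsilon^2 .
\]

(c) The Lie derivative of $p\cdot dx$ along $X_n$ is $\zeta_n\cdot dx$, a closed form cohomologous to $\lambda_n\cdot dx$. Flows preserve cohomology classes. Hence $\Psi_n^*(p\cdot dx)-p\cdot dx-\sum_{j<n}\lambda_j\cdot dx$ is closed and has zero periods. Let $n\to\infty$, restrict to $p=0$, and subtract the exact form $I\cdot du$.

(d) By \eqref{true}, $(\omega(\xi)\cdot p+h_0)\circ\Psi=\omega(\xi)\cdot p+h_\infty+\mathrm{const}$. Write $\Psi=(\Psi^p,\Psi^x)$. The map
\[
(y,x)\mapsto\big(\xi+\mu\Psi^p(y/\mu,x),\ \Psi^x(y/\mu,x)\big)
\]
is a real symplectic embedding, and it transforms $H$ into
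\[
\mathrm{const}+K_y(\xi)\cdot y+\mu\alpha\,h_\infty(y/\mu,x).
\]
This is a non--degenerate Kolmogorov normal form. The image of $\{y=0\}$ is a graph because $u_x$ is small.
\end{proof}

\subsection{The small divisors}

Call a measurable subset of $\R^d$ {\sl thick} if it has Lebesgue density one at each of its points. An identity between smooth functions which holds on a thick set may be differentiated there (Lemma~\ref{thick}). The set $\Dioph^\tau_1$ need not be thick, so we enlarge it.

\begin{lemma}\label{div}
There are a $C^\infty$ map $\mm:\R^d\to\mathfrak M$, with $\mm_{-k}=\overline{\mm_k}$, and a thick set $\Omega\supseteq\Dioph^\tau_1$ of non--resonant vectors, such that:
\begin{itemize}
\item[\rm(a)] $\|\mm\|+\sigma^\nu\|\partial_\omega\mm\|\lesssim\sigma^{-\tau-d/2}$ on $\R^d$;
\item[\rm(b)] $\mm_k(\omega)=1/(i\omega\cdot k)$ for all $\omega\in\Omega$ and $k\ne0$;
\item[\rm(c)] $\|\mm\|\lesssim\sigma^{-\tau}$ on $\Dioph^\tau_1$.
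\end{itemize}
\end{lemma}

\begin{proof}
Fix a real odd function $\psi\in C^\infty(\R)$ with $\psi(t)=1/t$ for $|t|\ge1$, and set
\[
N_k:=2|k|_1^\tau(1+\sigma|k|_1)^{d+1},\qquad\qquad \mm_k(\omega):=-iN_k\,\psi(N_k\,\omega\cdot k).
\]

(a) The derivatives of order $j$ of $\mm_k$ are bounded on $\R^d$ by $C_jM^j_k$, where $M^j_k:=N_k^{j+1}|k|_1^j$. For $\delta\le\sigma$, we use $1+\sigma|k|_1\le(\sigma/\delta)(1+\delta|k|_1)$ and compare the sum with an integral, obtaining
\[
|M^j|_\delta\le C_j'\,(\sigma/\delta)^{(d+1)(j+1)}\,\delta^{-\tau-j\nu-d/2}.
\]
At $\delta=\delta_n$ this grows only exponentially in $n$. Hence $\|M^j\|\le C_j''\sigma^{-\tau-j\nu-d/2}$, with constants depending only on $j,d,\tau$. The norm of $\mathfrak M$ is monotone in the moduli of the components. So Taylor's formula, applied to each component, shows that $\mm$ is $C^\infty$ and may be differentiated componentwise. The cases $j=0,1$ give (a).

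(b) The identity holds on the closed set $\Omega_0:=\{\omega:\ N_k|\omega\cdot k|\ge1\text{ for all }k\ne0\}$. Let $\Omega$ be the set of points at which $\Omega_0$ has density one. Then $\Omega\subseteq\Omega_0$, and $\Omega_0\setminus\Omega$ is null by Lebesgue's density theorem. So $\Omega$ is thick.

Let $\omega_0\in\Dioph_1^\tau$. If $|k|_1^\nu\le1/(2t)$, then $|\omega\cdot k|\ge\frac12|k|_1^{-\tau}\ge1/N_k$ on the whole of $\mathrm B_t(\omega_0)$. Each of the other $k$ removes from this cube a slab of measure $\lesssim t^{d-1}/(N_k|k|_1)$. The total measure removed is
\[
\lesssim\sigma^{-d-1}t^{d-1}\sum_{|k|_1^\nu>1/(2t)}|k|_1^{-\nu-d-1}=O(t^{d+1/\nu})\qquad(t\to0).
\]
Hence $\omega_0\in\Omega$.

(c) This is R\"ussmann's argument. For $\omega\in\Dioph^\tau_1$, the numbers $\omega\cdot k$ with $|k|_1\le n$ include $0$ and are at least $(2n)^{-\tau}$ apart. So $\sum_{0<|k|_1\le n}(\omega\cdot k)^{-2}\le4(2n)^{2\tau}$. Summing by parts, for $\delta\le1$,
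\[
|\mm(\omega)|_\delta^2\le(1-e^{-2\delta})\sum_{n\ge1}4(2n)^{2\tau}e^{-2\delta n}\lesssim\delta^{-2\tau}.\qedhere
\]
\end{proof}

\subsection{The conjugacy}

Let $\Lambda_1:=C\sigma^{-\tau-d/2}$ and $\Lambda_0:=C\sigma^{-\tau}$. By Lemma~\ref{div}, we can choose $C=C(d,\tau)\ge1$ so that $\|\mm\|\le\Lambda_1/2$ on $\R^d$ and $\|\mm\|\le\Lambda_0/2$ on $\Dioph_1^\tau$. Since $5(\tau+d/2)+7+\nu\le6\nu+3d+2$, condition \eqref{small} gives
\begin{equation}\label{budget}
\theta^2\Lambda_1^5\sigma^{-7-\nu}\epsilon\lesssim1/c_* .
\end{equation}
So, for $c_*$ large, Proposition~\ref{iter} applies with $\Lambda=\Lambda_1$ and with $\Lambda=\Lambda_0$. The implicit constants below do not depend on $c_*$, which we enlarge when needed.

Substitute $m=\mm(\omega(\xi))$. By the chain rule, $v,u,I$ become $C^\infty$ functions of $(\xi,x)\in\mathrm B_\mu(\hD)\times\T^d_{\bar s}$, holomorphic in $x$ and real for real $x$. We have $|\partial_\xi\omega|\le1/\mu$. So, for any $G$ holomorphic on $\mathcal O_{\Lambda_1}$, Cauchy's estimate and Lemma~\ref{div}(a) give
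\begin{equation}\label{chain}
\big|\partial_\xi\,[G(\xi,\mm(\omega(\xi)))]\big|\lesssim\mu^{-1}\sigma^{-\nu}\sup|G|\qquad\text{on }\mathrm B_\mu(\hD).
\end{equation}

\subsubsection*{The actions}

Apply \eqref{chain} to $I-I_0$, and the ordinary Cauchy estimate to $I_0$. By Proposition~\ref{iter}(b) and \eqref{budget},
\[
|I|+\mu|\partial_\xi I|\lesssim\theta\epsilon\qquad\text{on }\mathrm B_\mu(\hD).
\]
Define $Y(\xi):=\xi+\mu I(\xi)$ on $\hD$. Then $|Y-\id|\lesssim\mu\theta\epsilon\le\theta\varepsilon\mathsf P/\alpha$. Also $\Lip_{\hD}(Y-\id)\lesssim\theta\epsilon$: use the bound on $\partial_\xi I$ for two points at distance less than $\mu$, and the bound on $I$ otherwise. Thus $Y$ is a bi--Lipschitz $C^\infty$ diffeomorphism of $\hD$ onto an open set $\mathscr U\subseteq\mathrm B_{\mathsf r-\rho/2}(\mathcal D_0)$, and $Y^*:=Y|_{\sD^*}$ satisfies \eqref{estY}.

The map $\hat\omega:=K_y\circ Y^{-1}$ is a local diffeomorphism on $\mathscr U$. Set
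\[
\sD_*:=Y(\sD^*)=\hat\omega^{-1}(\Dioph^\tau_\alpha),\qquad\qquad \sG:=\hat\omega^{-1}(\alpha\Omega)\supseteq\sD_* .
\]
Since $\Dioph^\tau_\alpha$ is closed with empty interior, $\sD_*$ is nowhere dense. By Lemma~\ref{thick}, $\sG$ is thick.

\subsubsection*{The angles}

For $\eta=Y(\xi)\in\mathscr U$ put $V(\eta,x):=\mu(v-I)$, $U(\eta,x):=u$ and
\[
T(\eta,x):=(\eta+V,\ x+U)=(\xi+\mu v,\ x+u).
\]
As $|v|<1$, $T$ maps $\mathscr U\times\T^d$ into $\sD\times\T^d$. By Proposition~\ref{iter}(c), $V+U_x^TV=S_x$ for a unique smooth function $S(\eta,x)$ with $\av S=0$. Expanding $(\eta+V)\cdot d(x+U)$, we find
\[
T^*(y\cdot dx)=\eta\cdot dx+\gamma\cdot d\eta+d(S+\eta\cdot U),\qquad \gamma:=U_\eta^TV-U-S_\eta .
\]
Therefore, on all of $\mathscr U\times\T^d$,
\begin{equation}\label{form}
T^*\varpi=d\eta\wedge d(x-\gamma).
\end{equation}
Define the $C^\infty$ maps
\[
K_*(\eta):=\av{H\circ T(\eta,\cdot)},\qquad\qquad \phi_*(\eta,x):=T\big(\eta,\ x+\av\gamma(\eta)\big).
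\]

Let $\eta\in\sG$. By Lemma~\ref{div}(b) and Proposition~\ref{iter}(d), the differential of $T$ sends the vector $(0,\hat\omega(\eta))$ to $X_H$. Contracting \eqref{form} with this vector gives
\[
\partial_x(H\circ T)=0,\qquad \partial_\eta(H\circ T)=\hat\omega-D_{\hat\omega}\gamma\qquad\text{on }\sG\times\T^d .
\]
By the first identity, $H\circ T=H\circ\phi_*=K_*$ on $\sG\times\T^d$. As $\sG$ is thick, this may be differentiated any number of times in $\eta$. The second identity then reads $\partial_\eta K_*=\hat\omega-D_{\hat\omega}\gamma$, and its average is $\partial_\eta K_*=\hat\omega$. This proves \eqref{conj}.

It also shows that $D_{\hat\omega}\gamma=0$. Since $\hat\omega(\eta)$ is non--resonant, $\gamma=\av\gamma$ on $\sG\times\T^d$, and by thickness $d\gamma=d\av\gamma$ there. So \eqref{form} gives $\phi_*^*\varpi=d\eta\wedge dx$ at every point of $\sG\times\T^d$.

We now restrict $K_*$ and $\phi_*$ to $\eta=y_*\in\sD_*$. They are $C^\infty_W$, and $\phi_*$ is symplectic. The assertions on the individual tori are Proposition~\ref{iter}(d).

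\subsubsection*{Injectivity and estimates}

The map $\phi_*$ is injective on each torus. Suppose that the tori of $\xi,\xi'\in\sD^*$ meet. Then $|\xi-\xi'|\le2\mu$. Moreover $K_y(\xi)=K_y(\xi')$, since both are the rotation vector of a common orbit. For $y$ on the segment $[\xi,\xi']$, the Schwarz lemma in $\mathbb B_\rho(\xi)$ gives
\[
|K_{yy}(y)-K_{yy}(\xi)|\le4\mathsf M\mu/\rho\le1/(2\mathsf L).
\]
Hence $0=|K_y(\xi')-K_y(\xi)|\ge|\xi'-\xi|/(2\mathsf L)$, and $\xi=\xi'$.

Finally,
\[
v_*=V(\eta,x+\av\gamma),\qquad u_*=\av\gamma+U(\eta,x+\av\gamma),\qquad \av\gamma=\av{U_\eta^TV-U}\in\R^d,
\]
so $v_*$ and $u_*$ are holomorphic on $\T^d_{\bar s}$. For $\eta\in\sD_*$, Proposition~\ref{iter}(b) with $\Lambda=\Lambda_0$ and the bound on $I$ give
\[
\|V\|_{\bar s}\lesssim\mu\theta\sigma^{-\nu}\epsilon,\qquad\qquad \|U\|_{\bar s}\lesssim\theta\sigma^{1-2\nu}\epsilon .
\]
By \eqref{chain}, $\|U_\eta\|_{\bar s}\lesssim\mu^{-1}\theta\Lambda_1^2\sigma^{-1-\nu}\epsilon$. So, by \eqref{budget},
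\[
\|U_\eta^TV\|_{\bar s}\lesssim\theta^2\Lambda_1^3\sigma^{-2-\nu}\epsilon^2\lesssim\epsilon .
\]
This gives the bounds on $v_*$ and $u_*$ in \eqref{estuv}, even on $\T^d_{\bar s}$. Cauchy's estimate gives the bound on $\partial_xu_*$. The last inequalities in \eqref{estY} and \eqref{estuv} follow from \eqref{small} for $c_*$ large. Theorem~\ref{main} is proved. \qed

\appendix
\section*{Appendix}

\section{Optimality of the estimates}\label{optimal}

\begin{proposition}
Let $d\ge2$, $\tau\ge d-1$ and $\nu'<\nu$. Whatever the constants $c_*,c_0,\dots,c_4>1$, each of {\rm(E1), (E3), (E4)} fails for some Hamiltonian satisfying $\alpha\le c_0\rho/\mathsf L$ and \eqref{CKsmall}, even if $c_1,c_3,c_4$ are multiplied by $\sigma^{-\nu'}$. It fails for every choice of $Y^*,K_*,\phi_*$ with the qualitative properties in Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Take $K=\frac12y\cdot y$, $\alpha=\rho=s=1$, $\mathsf r=\mathsf R=2$ and $\mathcal D=\mathcal D_0=\{\omega\}$, with $\omega\in\Dioph_1^\tau$. Then $\mathsf M=\mathsf L=\theta=1$. In both examples $\frac12\le\mathsf P\le2d$, and we choose $\varepsilon$ so that equality holds in \eqref{CKsmall}. Since $\phi_*$ is symplectic, \eqref{conj} implies
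\begin{equation}\label{inv}
X_H\circ\phi_*=D_\xi\phi_*\qquad\text{at }y_*=Y^*(\xi),\quad \xi\in\sD^* .
\end{equation}

(A) {\sl The actions.} Let $P=\frac12(y-\omega)\cdot(y-\omega)$. By \eqref{inv}, $v_*$ and $u_*$ do not depend on $x$, and
\[
Y^*(\xi)-\xi+v_*(Y^*(\xi))=-\frac{\varepsilon}{1+\varepsilon}(\xi-\omega).
\]
Symplecticity then forces the Whitney derivative $\partial_{y_*}v_*$ to vanish. The segment $\xi_t:=\omega+t\omega/|\omega|$, $0\le t\le\frac12$, lies in $\sD^*$. As $Y^*$ is Lipschitz, $t\mapsto v_*(Y^*(\xi_t))$ has zero derivative everywhere, so it is constant. Comparing the two endpoints gives $\sup|Y^*-\id|\ge\varepsilon/8$. Letting $\sigma\to0$ proves the claim on (E1).

\medskip
(B) {\sl The embedding.} There are pairs $\omega\in\Dioph^\tau_1$, $k\in\Z^d$, with $|k|_1$ arbitrarily large, such that $|\omega\cdot k|\le2|k|_1^{-\tau}$. To see this, note that $\bigcup_\alpha\Dioph^\tau_\alpha$ is dense: it contains the badly approximable vector $(2^{j/d})_{0\le j<d}$ and is invariant under multiplication of the coordinates by non--zero rationals. Given $n$, take $\omega'$ in this set very close to a resonant vector which has no resonance of order at most $n$. Then $\alpha':=\inf_{k\ne0}|\omega'\cdot k||k|_1^\tau$ is attained within a factor $2$ only for $|k|_1>n$. Put $\omega:=\omega'/\alpha'$.

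For such a pair let $P=e^{-|k|_1}\cos(k\cdot x)$ and $\sigma=1/|k|_1$. At $\xi=\omega$, equation \eqref{inv} reads
\[
D_\omega v_*=\varepsilon e^{-|k|_1}k\,\sin(k\cdot x+k\cdot u_*),\qquad\qquad D_\omega u_*=y_*+v_*-\omega .
\]
If $|u_*-\av{u_*}|>\sigma/10$ somewhere on $\T^d_{s_*}$, then $\|u_*\|_*\gtrsim\sigma$ and $\|\partial_xu_*\|_*\gtrsim\sigma$. For small $\sigma$ this is much larger than $\sigma^{-\nu}\ell^\nu\epsilon$, and the claim holds.

Otherwise, the sine differs from $\sin(k\cdot x+k\cdot\av{u_*})$ by at most $\frac18e^{s_*|k|_1}$ on $\T^d_{s_*}$. So its $k$--th Fourier coefficient has modulus at least $\frac14$. Solving the two equations for the $k$--th coefficients of $v_*$ and $u_*$, and using \eqref{parseval}, we get
\[
\|v_*\|_*\gtrsim\sigma^{-\nu}\varepsilon,\qquad \|u_*\|_*\gtrsim\sigma^{1-2\nu}\varepsilon,\qquad \|\partial_xu_*\|_*\gtrsim\sigma^{-2\nu}\varepsilon .
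\]
These are the powers in \eqref{estuv}. Since $\ell=O(\sigma^{-1}\log\sigma^{-1})$, letting $|k|_1\to\infty$ proves the claim on (E3) and (E4).
\end{proof}

\section{Tools}\label{tools}

\subsection{Cauchy and Fourier estimates}

A bounded holomorphic function $h$ on $\Delta_w$ satisfies $\|\nabla h\|_{w-\delta}\lesssim\delta^{-1}\|h\|_w$. A bounded holomorphic function $f$ on $\T^d_w$ satisfies
\begin{equation}\label{parseval}
|f_k|\le e^{-w|k|_1}\|f\|_w,\qquad\qquad \sum_k|f_k|^2e^{2w|k|_1}\le2^d\|f\|_w^2 .
\end{equation}
For the second inequality, add Parseval's identities on the $2^d$ tori $\mathrm{Im}\,x\in\{\pm w'\}^d$ and let $w'\uparrow w$.

\subsection{Holomorphic maps on Banach spaces}

\begin{theorem}[{see \cite[Appendix~A]{PT}}]\label{banach}
Let $\mathcal O$ be an open subset of a complex Banach space. Let $G:\mathcal O\to\C^n$ be bounded, and holomorphic on the intersection of $\mathcal O$ with each complex affine line. Then $G$ is holomorphic and $C^\infty$ in the sense of Fr\'echet. If $\mathcal O$ contains the ball of radius $r$ about $z$, then $\|dG(z)\|\le r^{-1}\sup|G|$.
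\end{theorem}

\subsection{Density points}

\begin{lemma}\label{thick}
The preimage of a thick set under a local diffeomorphism is thick. If a $C^\infty$ function on an open set vanishes on a thick subset $\sG$, then so do all its derivatives.
\end{lemma}

\begin{proof}
A local diffeomorphism is locally bi--Lipschitz, so it preserves the property that the complement has density zero at a point. If the gradient of the function were non--zero at a point of $\sG$, then near that point $\sG$ would lie in a hypersurface, and would have density zero there. So the first derivatives vanish on $\sG$, and we conclude by induction.
\end{proof}

\begin{thebibliography}{BGGS84}
\small

\bibitem[AS23]{AS} T.~Alazard and C.~Shao. KAM via standard fixed point theorems. arXiv:2312.13971, 2023.

\bibitem[Arn63]{Arn} V.I.~Arnold. Proof of a theorem of A.N.~Kolmogorov on the invariance of quasi--periodic motions under small perturbations of the Hamiltonian. {\em Russian Math. Surveys}, 18(5):9--36, 1963.

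\bibitem[BGGS84]{BGGS} G.~Benettin, L.~Galgani, A.~Giorgilli and J.-M.~Strelcyn. A proof of Kolmogorov's theorem on invariant tori using canonical transformations defined by the Lie method. {\em Nuovo Cimento B}, 79:201--223, 1984.

\bibitem[Bou20]{Bou} A.~Bounemoura. Some remarks on the classical KAM theorem, following P\"oschel. arXiv:2006.04453, 2020.

\bibitem[CMS14]{CMS} C.~Carminati, S.~Marmi and D.~Sauzin. There is only one KAM curve. {\em Nonlinearity}, 27, 2014. arXiv:1104.2979.

\bibitem[CF24]{CF} L.~Chierchia and I.~Fascitiello. Nineteen fifty--four: Kolmogorov's new `metrical approach' to Hamiltonian dynamics. arXiv:2402.00178, 2024.

\bibitem[CG82]{CG} L.~Chierchia and G.~Gallavotti. Smooth prime integrals for quasi--integrable Hamiltonian systems. {\em Nuovo Cimento B}, 67:277--295, 1982.

\bibitem[CK20]{CK} L.~Chierchia and C.E.~Koudjinan. V.I.~Arnold's ``global'' KAM theorem and geometric measure estimates. arXiv:2010.13243, 2020.

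\bibitem[EFK15]{EFK} L.H.~Eliasson, B.~Fayad and R.~Krikorian. Around the stability of KAM tori. {\em Duke Math. J.}, 164, 2015. arXiv:1311.7334.

\bibitem[F\'ej11]{Fej} J.~F\'ejoz. A proof of the invariant torus theorem of Kolmogorov. arXiv:1102.0923, 2011.

\bibitem[Hel26]{Hel} M.~Helfter. Jet rigidity of Mather's $\beta$--function and complexified KAM curves holomorphic in potential for analytic standard maps. arXiv:2609.15617, 2026.

\bibitem[Kol54]{Kol} A.N.~Kolmogorov. On the conservation of conditionally periodic motions under small perturbation of the Hamiltonian. {\em Dokl. Akad. Nauk SSSR}, 98:527--530, 1954.

\bibitem[Laz73]{Laz} V.F.~Lazutkin. The existence of caustics for a billiard problem in a convex domain. {\em Math. USSR Izv.}, 7:185--214, 1973.

\bibitem[Pop04]{Pop} G.~Popov. KAM theorem for Gevrey Hamiltonians. {\em Ergodic Theory Dynam. Systems}, 24:1753--1786, 2004.

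\bibitem[P\"os82]{Po82} J.~P\"oschel. Integrability of Hamiltonian systems on Cantor sets. {\em Comm. Pure Appl. Math.}, 35:653--696, 1982.

\bibitem[P\"os01]{Po01} J.~P\"oschel. A lecture on the classical KAM theorem. {\em Proc. Sympos. Pure Math.}, 69:707--732, 2001.

\bibitem[PT87]{PT} J.~P\"oschel and E.~Trubowitz. {\em Inverse Spectral Theory}. Academic Press, 1987.

\bibitem[R\"us75]{Rus} H.~R\"ussmann. On optimal estimates for the solutions of linear partial differential equations of first order with constant coefficients on the torus. {\em Lecture Notes in Phys.}, 38:598--624, 1975.

\bibitem[Vil08]{Vil} J.~Villanueva. Kolmogorov theorem revisited. {\em J. Differential Equations}, 244:2251--2276, 2008.

\end{thebibliography}

\end{document}
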